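# The exact length of adaptive robust confidence intervals for a binomial proportion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho, Luo and Gao found the order of the locally optimal length of a confidence interval for a binomial proportion under Huber contamination of unknown level. Their theorem treats the confidence level as fixed and the contamination bound as a small constant. We strengthen it in two ways. First, we determine the optimal length jointly in all six parameters, with absolute constants, for every contamination bound up to the breakdown point $1/2$. Second, we determine the exact leading constant. One explicit interval is asymptotically optimal to within a factor $1+o(1)$, simultaneously for all contamination levels and all $(m,p)$ with $mp(1-p)\ge n^{-o(1)}$. The results also hold for Poisson data.

## 1. Setting and previous results

For $m\in\mathbb N$ and $\mu\in M=[0,m]$, let $P_\mu=\mathrm{Binomial}(m,\mu/m)$. For $m=\infty$ and $\mu\in M=[0,\infty)$, let $P_\mu=\mathrm{Poisson}(\mu)$. The variance is $V=V(\mu)=\mu(1-\mu/m)$. We observe $n$ independent draws from a law $R$ in
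$$\mathcal P_\epsilon(\mu)=\{(1-\epsilon)P_\mu+\epsilon Q:\ Q\text{ arbitrary}\}=\{R:\ R\ge(1-\epsilon)P_\mu\}.$$
The level $\epsilon$ is unknown, but a bound $\delta\ge\epsilon$ is given.

A random interval $J$ is *honest* if $R^n(q\in J)\ge1-\alpha$ for all $q\in M$ and $R\in\mathcal P_\delta(q)$. The locally optimal length is
$$r=\inf\Big\{t\ge0:\ \inf_{J\text{ honest}}\ \sup_{R\in\mathcal P_\epsilon(\mu)}R^n(|J|\ge t)\le\alpha\Big\}.$$
In the notation of [1], $\mu=mp$, $\delta=\epsilon_{\max}$, and $r=m\,r_\alpha(\epsilon,p,\epsilon_{\max})$.

The best previous result is that of Cho, Luo and Gao [1]. For fixed $\alpha<1/4$, fixed sufficiently small $\delta>0$, and large $n$, they prove
$$r\asymp\min\Big\{V,\ 1+\sqrt{\tfrac{V}{\log n}}+\sqrt{\tfrac{V}{\log(1/\epsilon)}}\Big\}+\frac1n+\epsilon,\tag{1}$$
with constants depending on $\alpha$ and $\delta$. For binomial data with known small contamination, $\delta=\epsilon$, they prove $r\asymp\sqrt V(n^{-1/2}+\epsilon)+n^{-1}+\epsilon$.

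The problem originates with Luo and Gao [2]. For a Gaussian mean they found the order $(\log n)^{-1/2}+(\log(1/\epsilon))^{-1/2}$. They also treated larger $\delta$ and $\delta\to0$, and the factor $\log(e+n\delta^2)$ appears in their work. Diakonikolas, Gao, Kane and Luo [3] extended the Gaussian rate to high dimensions and found its dependence on $\alpha$ for $\delta=0.05$. All these results hold up to constant factors. To my knowledge, the leading constant was not known in any of these models.

## 2. Results

Throughout, $0<\alpha\le1/4$ and $0\le\epsilon\le\delta\le\delta_0$, where $\delta_0\in[1/2,1)$ is fixed. With the convention $\delta/0=\infty$, put
$$\beta=1-\delta,\qquad \kappa=1-\delta-\epsilon,\qquad s=\frac{\log(1/\alpha)}n,$$
$$g=\log\frac1\beta,\qquad G=\log\frac e\kappa,\qquad H=\log\Big(e+\min\Big\{\frac\delta\epsilon,\frac{\delta^2}s\Big\}\Big).$$

### The interval

Replace any observation outside $M\cap\mathbb Z$ by $0$. This changes only $Q$. Let $R_n$ be the empirical law. A *tail* is a set $\{X\ge k\}$ or $\{X\le k\}$. The *extreme tails* are $\{X=0\}$ and $\{X\ge1\}$, together with $\{X=m\}$ and $\{X\le m-1\}$ when $m<\infty$. Define
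$$\varphi(u)=\frac1n\log\frac{16\min\{1/u,\,1+nu\}}{\alpha},\qquad \sigma=\frac1n\log\frac8\alpha,$$
$$L(u)=u-2\sqrt{u\varphi(u)},\qquad L_0(u)=u-\sqrt{2\sigma u(1-u)}-\sigma .$$
Let $I$ be the set of $q\in M$ such that
$$R_n(A)\ge L(\beta P_q(A))\ \text{ for every tail }A,\qquad R_n(A)\ge L_0(\beta P_q(A))\ \text{ for every extreme tail }A.$$

Lemma 2 shows that $I$ is an honest interval. It does not depend on $\epsilon$. Its guaranteed length is
$$\Lambda=\inf\Big\{t:\ \sup_{R\in\mathcal P_\epsilon(\mu)}R^n(|I|\ge t)\le\alpha\Big\}\ \ge\ r.$$

### The rate in all parameters

**Theorem 1.** *Let*
$$\rho=\big(\sqrt{Vs}+s\big)+\epsilon\big(\sqrt{VG}+G\big)+\min\Big\{V,\ \delta\Big(1+\sqrt{V/H}\Big)\Big\}.$$
*If $\kappa\ge\sqrt{200s}$, then*
$$c\min\{m,\rho\}\le r\le\Lambda\le C\min\{m,\rho\},$$
*where $c,C>0$ depend only on $\delta_0$. In particular, they are absolute constants for $\delta\le1/2$. If instead $\kappa\le\sqrt{\beta\delta s}/5$, then $r\ge m/2$.*

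The three terms of $\rho$ are the costs of sampling, of the outliers that are present, and of the outliers that must be allowed for. For fixed $\alpha$ and $\delta<1/2$, the formula reduces to (1). For $\delta=\epsilon\le1/4$, it reduces to the known-contamination rate.

When $\delta\le1/4$, the hypothesis amounts to $n\gtrsim\log(1/\alpha)$, as in [1]. When $\delta\ge1/4$, the last assertion shows that the hypothesis is necessary up to a constant.

### Exact constants

In the next two theorems, the parameters vary along an arbitrary sequence, and $\sim$ means that the ratio tends to $1$. Write $K(x,q)=\mathrm{KL}(P_x\|P_q)$ and define
$$d_\pm=\sup\{t\ge0:\ \mu\pm t\in M,\ K(\mu\pm t,\mu)\le H\},\qquad g_m=m(\beta^{-1/m}-1),\qquad g_\infty=g.$$

**Theorem 2.** *Suppose $H\to\infty$ and $V\ge e^{-o(H)}$. The parameters $\delta$ and $\alpha$ may vary. Then*
$$r\sim\Lambda\sim w_++w_-,\qquad w_\pm=\min\{d_\pm,\ g_mV/d_\pm\}.$$

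For example, fix $\delta>0$ and $\alpha$, and let $n\to\infty$ and $\epsilon\to0$. Then $H\sim\log\min\{n,1/\epsilon\}$.

* If $V/H\to\infty$, then $d_\pm\sim\sqrt{2VH}$, so
$$r_\alpha(\epsilon,p,\delta)\sim\log\frac1{1-\delta}\cdot\sqrt{\frac{2p(1-p)}{m\log\min\{n,1/\epsilon\}}}.$$
* If $m$ and $p\in(0,1)$ are fixed, then
$$r_\alpha(\epsilon,p,\delta)\to\min\{1-p,\ p(\beta^{-1/m}-1)\}+\min\{p,\ (1-p)(\beta^{-1/m}-1)\}.$$

To treat non-vanishing $\epsilon$ and smaller $V$, define
$$\Delta(q)=\sum_k\big(\beta P_q(k)-(1-\epsilon)P_\mu(k)\big)_+,\qquad \omega=\sup\{b-a:\ a\le\mu\le b,\ \Delta(a)+\Delta(b)\le\epsilon\}.$$

**Theorem 3.** *Fix $\delta\in(0,1)$ and $\alpha$. Let $n\to\infty$ with $\kappa$ bounded below by a positive constant, which is automatic if $\delta<1/2$.*

*(a) If $n\epsilon\to\infty$, then $r\sim\Lambda\sim\omega$.*

*(b) If $V^{k+1}\ll\epsilon+1/n\ll V^k$ for a fixed integer $k\ge1$, then $r\sim\Lambda\sim V\beta^{-1/\min\{k,m\}}$.*

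*(c) Call a subsequence critical if, along it, $n\epsilon=O(1)$ and either $nV=O(1)$ or $nV^k\asymp1$ for some fixed integer $k\ge2$. If there is no critical subsequence, then $\Lambda/r\to1$.*

In particular, for fixed $\delta\in(0,1/2)$ and any $v_n=n^{-o(1)}$,
$$\sup\big\{\Lambda/r:\ 0\le\epsilon\le\delta,\ \ m\le\infty,\ \ V(\mu)\ge v_n\big\}\longrightarrow1 .$$
So, in this range, an honest interval tailored to the true $(\epsilon,p)$ cannot improve on $I$ even by a constant factor. On critical subsequences we claim only the constant-factor optimality of Theorem 1.

**Sources of ideas.** The reduction to testing, and the use of tail counts that are too small, come from [1,2]. The function $L$ is a simple tail-sensitive confidence band in the spirit of [4,5]. The lower bounds use truncated likelihood ratios, as in [6], and overlapping contamination neighbourhoods, as in [7].

## 3. Preliminaries

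In Sections 3–7, constants in $\lesssim$ depend only on $\delta_0$. The definition of $H$ gives
$$\epsilon e^H\le4\delta,\qquad se^H\le es+\delta^2,\qquad\text{and either }\ \delta e^{-H}\le\epsilon\ \text{ or }\ \delta^2e^{-H}\le s.\tag{2}$$

By the reflection $X\mapsto m-X$, we assume $\mu\le m/2$. Then $\mu\le2V$. The function $V(\cdot)$ is 1-Lipschitz, and $V\le\min\{\mu,m-\mu\}$.

When a side $\pm$ has been chosen, write $Y=\pm(X-\mu)$. For $\mu>0$, write $\ell_q=dP_q/d P_\mu$. The symbol $E$ denotes expectation under $P_\mu$.

Differentiation gives
$$\log\frac{P_q(k)}{P_{q'}(k)}=\int_{q'}^q\frac{k-u}{V(u)}\,du,\qquad K(x,q)=\int_q^x\frac{x-u}{V(u)}\,du.\tag{3}$$
Thus likelihood ratios are monotone in $k$, $\log\ell_q(k)\le K(k,\mu)$, and $K(\cdot,q)$ is convex. Moreover,
$$K(\mu\pm t,\mu)\ge\frac{t^2}{2(V+t)},\qquad K(x,q)\le\frac{(x-q)^2}{V(q)}.\tag{4}$$
The first bound follows from (3). The second follows by applying $\log z\le z-1$ to the explicit formula for $K$. We also use Chernoff's bound $P_q(X\ge x)\le e^{-K(x,q)}$ for $x\ge q$, and its analogue for lower tails.

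Let $\mu>0$, $\theta>0$ and $\psi(\theta)=\log Ee^{\theta Y}\ge0$. The law with density $e^{\theta Y-\psi(\theta)}$ relative to $P_\mu$ is some $P_q$. We call $q$ the *$\theta$-tilt*. Since $dq/d\theta=\pm V(q)$ and $|d\log V(q)/d\theta|\le1$,
$$V\theta e^{-\theta}\le|q-\mu|\le V\theta e^{\theta}.\tag{5}$$

**Lemma 1.** *Suppose $\mu>0$, $t\ge0$, $h>0$, $\mu\pm(t+2h)\in M$ and $h^2\ge2(V+t+h)$. Then*
$$P_\mu(Y\ge t)\ge\tfrac12\exp\big(-K(\mu\pm(t+2h),\mu)\big).$$

*Proof.* Put $q=\mu\pm(t+h)$. Chebyshev's inequality gives $P_q(t\le Y\le t+2h)\ge1/2$. On this event, $\log\ell_q(X)\le K(X,\mu)\le K(\mu\pm(t+2h),\mu)$. ∎

## 4. Coverage and an exclusion criterion

**Lemma 2.** *For every $n$, the set $I$ is a closed, possibly empty, honest interval.*

*Proof.* The ratio $\varphi(u)/u$ decreases, so the positive part $L^+$ is nondecreasing. The function $L_0$ is convex and $L_0(0)<0$, so $L_0^+$ is also nondecreasing. Tail probabilities are continuous and monotone in $q$. Hence each constraint defines a closed half-line in $M$, and $I$ is a closed interval.

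Suppose $R\ge\beta P_q$. By monotonicity, $q\in I$ whenever $R_n(A)\ge L(R(A))$ for all tails and $R_n(A)\ge L_0(R(A))$ for all extreme tails. By Bernstein's inequality, each of the at most four conditions on extreme tails fails with probability at most $\alpha/8$.

For the tails in one direction, the quantile transform gives $R_n(A)=U_n(R(A))$, where $U_n$ is a uniform empirical distribution function. The process $U_n(u)/u$ is a martingale as $u$ decreases. Doob's inequality and the Chernoff argument at $u_0$ therefore give
$$\begin{aligned}\Pr\{\exists u\ge u_0:U_n(u)<(1-t)u\}&\le e^{-nu_0t^2/2}&&(t>0),\\ \Pr\{\exists u\ge u_0:U_n(u)>(1+t)u\}&\le e^{-nu_0t^2/3}&&(0<t\le1).\end{aligned}\tag{6}$$

If $nu\le4$, then $L(u)\le0$. Otherwise $u\in(u_j,2u_j]$ for some $u_j=2^{-j}$ with $j\ge1$ and $nu_j>2$. For these $j$, put
$$\lambda_j=\max\{u_j,1/(nu_j)\},\qquad t_j^2=\frac{2\log(8/(\alpha\lambda_j))}{nu_j}.$$
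Then $\sum_j\lambda_j\le2$, and $ut_j\le2\sqrt{u\varphi(u)}$ on $(u_j,2u_j]$. By (6), $U_n\ge L$ everywhere with probability at least $1-\alpha/4$. The total failure probability is at most $2(\alpha/4)+4(\alpha/8)=\alpha$. ∎

Say that a distance $t>0$ is *excluded* on the side $\pm$ if, for every $R\in\mathcal P_\epsilon(\mu)$, with probability at least $1-\alpha/8$ no $q\in I$ has $\pm(q-\mu)\ge t$. This is automatic if $\mu\pm t\notin M$. If $t_+$ and $t_-$ are excluded on their respective sides, then $\Lambda\le t_++t_-$.

**Lemma 3.** *Let $q=\mu\pm t\in M$, and let $A$ be a tail pointing in the direction $\pm$. Put*
$$\pi=P_\mu(A),\qquad u=\beta P_q(A),\qquad y=(1-\epsilon)\pi+\epsilon.$$
*Then $t$ is excluded under any one of the following conditions:*

*(i) $u>y$ and $u-y\ge4\sqrt{u\varphi(u)}$;*

*(ii) $A$ is extreme, $u>y$, and $u-y\ge4\sqrt{\sigma\min\{u,1-y\}}$;*

*(iii) $\pi>0$ and $\displaystyle\log\frac{P_q(A)}\pi\ge g+\frac\epsilon\pi+7\sqrt{\frac{s\log(e/\pi)}\pi}$.*

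*Proof.* Since $R(A)\le y$, Bernstein's inequality gives
$$R_n(A)\le y+\sqrt{2\sigma y(1-y)}+\sigma$$
with probability at least $1-\alpha/8$. We show that $q$ then violates a constraint for $A$. By monotonicity, so does every point beyond $q$.

Under (i), $\sigma\le\varphi(u)\le\frac14\sqrt{u\varphi(u)}$. Since $2+\sqrt2+\frac14<4$, we get $R_n(A)<L(u)$.

Under (ii), put $v=\min\{u,1-y\}$. Each of $u-y$, $u(1-u)$ and $y(1-y)$ is at most $v$. In particular, $\sigma\le\frac14\sqrt{\sigma v}$. Since $2\sqrt2+\frac12<4$, we get $R_n(A)<L_0(u)$.

Under (iii), $\lambda=u/\pi>1$. Using $(\lambda-1)/\sqrt\lambda\ge\log\lambda$,
$$\frac{u-y}{\sqrt{u\pi}}\ge\log\lambda-\frac\epsilon\pi\ge7\sqrt{\frac{s\log(e/\pi)}\pi}.$$
As $\varphi(u)\le3s\log(e/u)\le3s\log(e/\pi)$, condition (i) holds. ∎

## 5. Tools for lower bounds

We use Pinsker's inequality, the bound $\mathrm{KL}\le\chi^2$, and the Bretagnolle–Huber inequality
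$$\mathrm{TV}\le\sqrt{1-e^{-\mathrm{KL}}}\le1-\tfrac12e^{-\mathrm{KL}};$$
see [8, Chapter 2].

**Lemma 4.** *Let $R\in\mathcal P_\epsilon(\mu)$. Suppose the KL divergence between $R$ and $R_*$, in at least one direction, is at most $s/25$. If $R_*\in\mathcal P_\delta(q)$, then $r\ge|q-\mu|$. If $R_*\in\mathcal P_\delta(a)\cap\mathcal P_\delta(b)$, then $r\ge|b-a|$.*

*Proof.* We have $T:=\mathrm{TV}(R^n,R_*^n)\le\sqrt{1-\alpha^{1/25}}<1-3\alpha$. The last inequality holds because $\alpha^{24/25}(6-9\alpha)$ increases on $(0,1/4]$ and is less than $1$ at $1/4$. Under $R^n$, every honest interval therefore contains both $\mu$ and $q$ (respectively, both $a$ and $b$) with probability at least $1-2\alpha-T>\alpha$. ∎

**Lemma 5.** *Let $\mu>0$, $f\ge0$ and $Ef\le\tau<1$. Suppose $\beta\ell_q\le1-\tau+f$ for $q\in\{a,b\}$. If $Ef\le\epsilon$ or $Ef^2\le s/25$, then $r\ge|b-a|$.*

*Proof.* The law $R_*=(1+f-Ef)P_\mu$ lies in $\mathcal P_\delta(a)\cap\mathcal P_\delta(b)$. If $Ef\le\epsilon$, apply Lemma 4 with $R=R_*$. Otherwise take $R=P_\mu$ and use $\chi^2(R_*\|P_\mu)\le Ef^2$. ∎

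**Lemma 6.** *Let $\mu>0$, choose a side, and suppose $D\ge d_\pm$ and $0<\theta D\le H/2$. Let $q$ be the $\theta$-tilt and put $f=(e^{\theta(Y-D)}-1)_+$. Then*
$$\ell_q\le e^{\theta D}(1+f),\qquad Ef\le\frac{\theta D}He^{-H},\qquad Ef^2\le4\Big(\frac{\theta D}H\Big)^2e^{-H}.$$

*Proof.* The first bound follows from $\ell_q\le e^{\theta Y}$. If $x=\mu\pm d_\pm$ is an endpoint of $M$, then $f=0$.

Otherwise $x$ is the $\vartheta$-tilt for some $\vartheta>0$, and $H=K(x,\mu)=\vartheta d_\pm-\psi(\vartheta)$. Hence
$$Ee^{\vartheta(Y-D)}\le e^{-H},\qquad \lambda:=\vartheta/\theta\ge H/(\theta D)\ge2.$$
Bernoulli's inequality gives $(z-1)_+\le z^\lambda/\lambda$ and $(z-1)_+\le2z^{\lambda/2}/\lambda$ for $z>0$. Apply these with $z=e^{\theta(Y-D)}$. ∎

## 6. Proof of Theorem 1

### Upper bound

We show that $C\rho$ is excluded on both sides, so that
$$R^n\big(I\subset[\mu-C\rho,\mu+C\rho]\big)\ge1-\alpha/4\qquad\text{for all }R\in\mathcal P_\epsilon(\mu).\tag{7}$$
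This suffices, because $|I|\le m$.

**A crude bound.** Let $t_0=32(\sqrt{VG}+G)$, suppose $q=\mu\pm t_0\in M$, and take $A=\{Y\ge t_0/2\}$. Between $\mu$ and $q$, the variance function is at most $V+t_0$. By (3) and Chernoff's bound,
$$\max\{P_\mu(A),P_q(A^c)\}\le\exp\Big(-\frac{t_0^2}{8(V+t_0)}\Big)\le e^{-2G}\le\frac\kappa4.$$
Thus $u-y\ge\kappa/2$, while $16u\varphi(u)\le48s\le\kappa^2/4$. Lemma 3(i) excludes $t_0$.

If $\epsilon\ge(1-\delta_0)/2$, then $t_0\lesssim\rho$ and we are done. Otherwise $G\lesssim1$, so $t_0\lesssim\sqrt V+1$. Put $t=C_1\rho$, where $C_1$ is a large constant.

**Case $V\le64$.** If $t>1/4$, the crude bound suffices, so assume $t\le1/4$. Let $F(q)=P_q(X\ge1)\le q$. For $q\le\mu+1/4$, we have $q\le\min\{129,3m/4\}$. On this range, $F'(q)=(1-q/m)^{m-1}$, or $e^{-q}$ for Poisson data, is at least an absolute constant $c_1>0$.

On the upper side, take $A=\{X\ge1\}$. Since $\delta\mu\le128\min\{V,\delta\}\le128\rho$,
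$$u-y\ge\beta c_1t-\delta\mu-\epsilon\ge(\beta c_1C_1-129)\rho,\qquad \sigma u\le3s(2V+t)\le9C_1\rho^2.$$
Lemma 3(ii) applies for large $C_1$.

On the lower side, we may assume $t\le\mu$. Then $\rho<V$, and the definition of $\rho$ forces $\delta\le\rho$. For $A=\{X=0\}$,
$$u-y=(1-\epsilon)F(\mu)-\beta F(\mu-t)-\delta\ge(\beta c_1C_1-1)\rho,\qquad\sigma(1-y)\le3s\mu\le6\rho^2.$$
Lemma 3(ii) applies again.

**Case $V>64$.** Put $H'=\min\{H,V\}$, $D=\frac12\sqrt{VH'}$ and $A=\{Y\ge D\}$. Since $D+4\sqrt V\le V$, Lemma 1 applies with $h=2\sqrt V$. Together with (4), it gives
$$\pi\ge\tfrac12e^{-(\sqrt{H'}/2+4)^2}\ge\tfrac12e^{-32-H/2}.$$
Hence $\log(e/\pi)/\pi\lesssim e^H$. By (2), the right side of condition (iii) is $\lesssim\delta+\sqrt s$.

If $t>D$, the crude bound suffices. Otherwise (3) shows that, on $A$,
$$\log\ell_{\mu\pm t}\ge\int_0^t\frac{D-x}{V+x}\,dx\ge\frac{tD}{4V}\ge\frac{C_1}8(\sqrt s+\delta).$$
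The last step uses $\rho\ge\sqrt{Vs}+\delta\sqrt{V/H'}$. Lemma 3(iii) applies for large $C_1$. This proves (7).

### Lower bound

It suffices to treat the three terms of $\rho$ separately. For $x>0$, put $t(x)=\min\{m/4,\sqrt{Vx}+x\}$. Then $V(\mu+t(x))\ge(V+t(x))/4$, so (4) gives
$$K(\mu,\mu+t(x))\le\frac{4t(x)^2}{V+t(x)}\le8x.\tag{8}$$

**First term.** Apply Lemma 4 with $R=P_\mu$ and $R_*=P_{\mu+t(s/200)}$. This gives $r\gtrsim\min\{m,\sqrt{Vs}+s\}$.

**Second term.** If $\Delta(q)\le\epsilon$, the measure $\max\{(1-\epsilon)P_\mu,\beta P_q\}$ has mass at most $1$. Complete it to a probability law $R=R_*$. Lemma 4 then gives $r\ge|q-\mu|$.

Coupling and Pinsker's inequality give
$$\Delta(\mu+t)\le\mathrm{TV}(P_\mu,P_{\mu+t})\le t/\max\{1,\sqrt V\}.$$
Taking $t=\frac\epsilon2\max\{1,\sqrt V\}\le m/2$ yields $r\gtrsim\epsilon(\sqrt V+1)$. This is enough if $\kappa\ge\beta^2/(4e)$, because then $G\lesssim1$.

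If $\kappa<\beta^2/(4e)$, take $q=\mu+t(G/16)$. By (8) and the Bretagnolle–Huber inequality,
$$\beta-\Delta(q)=\sum_k\min\{(1-\epsilon)P_\mu(k),\beta P_q(k)\}\ge\frac\beta2e^{-G/2}\ge\kappa.$$
Thus $\Delta(q)\le\epsilon$, and $r\gtrsim\min\{m,\sqrt{VG}+G\}$.

**Third term.** We may assume $\mu,\delta>0$. For $t=\min\{\mu,\delta/2\}$,
$$\ell_{\mu-t}\le\ell_{\mu-t}(0)\le e^{2t}\le1/\beta.$$
So $P_\mu\in\mathcal P_\delta(\mu-t)$, and $r\gtrsim\min\{V,\delta\}$. This is enough if $V<H$.

If $V\ge H$, put $D=4\sqrt{VH}$. By (4), $D\ge d_+$. Apply Lemma 6 on the upper side with $\theta=\delta/(10D)$ to get
$$\beta\ell_q\le1-\frac\delta2+f,\qquad Ef\le\frac{\delta e^{-H}}{10},\qquad Ef^2\le\frac{\delta^2e^{-H}}{25}.$$
By (2), Lemma 5 applies with $\{a,b\}=\{\mu,q\}$ and $\tau=\delta/2$. By (5), $r\ge V\theta e^{-\theta}\gtrsim\delta\sqrt{V/H}$.

### The last assertion

For any $q\in M$, let $R=(1-\epsilon)P_\mu+\epsilon P_q$. If $\kappa\le0$, then $R\in\mathcal P_\delta(q)$, and we take $R_*=R$. Otherwise take $R_*=\delta P_\mu+\beta P_q$. By data processing,
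$$\mathrm{KL}(R\|R_*)\le\mathrm{KL}(\mathrm{Ber}(\epsilon)\|\mathrm{Ber}(\beta))\le\frac{\kappa^2}{\beta\delta}\le\frac s{25}.$$
In both cases, Lemma 4 gives $r\ge\sup_q|q-\mu|\ge m/2$. ∎

## 7. Proof of Theorem 2

Fix $\gamma\in(0,1/4)$. Since $H\to\infty$, eventually $\epsilon\le2\delta e^{-H}$ and $s\le2\delta^2e^{-H}$. Therefore
$$\pi\ge\tfrac12e^{-(1-\gamma)H}\quad\Longrightarrow\quad\text{the right side of Lemma 3(iii) is }g+o(\delta).\tag{9}$$

On each side, write $d=d_\pm$ and $w=w_\pm$. We prove two statements.

**(U)** A distance of at most $(1+O(\gamma)+o(1))w$ is excluded.

**(L)** There are a point $q$ on this side and a function $f\ge0$ such that
$$|q-\mu|\ge(1-\gamma-o(1))w,\quad \beta\ell_q\le1-\gamma\delta+f,\quad Ef=o(\delta e^{-H}),\quad Ef^2=o(\delta^2e^{-H}).$$

Statement (U) bounds $\Lambda$ from above. For the lower bound, apply Lemma 5 to the two points from (L), with $f=f_++f_-$ and $\tau=\gamma\delta$. Its moment condition holds by (2). Letting $\gamma\downarrow0$ then proves the theorem.

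By passing to subsequences, we may assume that $d$ is bounded or tends to infinity.

**Case 1: $d$ is bounded.** Put $x=\mu\pm d$. We first check that $K(x,\mu)=o(H)$.

* If $V\ge1$, then $K(x,\mu)\le d^2$.
* If $V<1$, then $\mu<2$. On the lower side, $K(x,\mu)\le\mu^2/V\le4$. On the upper side, $K(x,\mu)\le x\log(x/\mu)=O(1+\log(1/V))=o(H)$.

By the definition of $d$, the point $x$ is therefore eventually an endpoint of $M$. Also $P_\mu(X=x)=e^{-K(x,\mu)}=e^{-o(H)}$.

The likelihood ratio $\ell_{\mu\pm t}$ is largest at $x$, where it equals
$$\Psi(t)=\Big(1+\frac{td}{mV}\Big)^m\qquad(\text{or }\Psi(t)=e^t\text{ if }m=\infty).$$
The function $\Psi$ is increasing and convex, with $\Psi(0)=1$ and $\Psi(g_mV/d)=1/\beta$. Hence $\beta\Psi((1-\gamma)w)\le1-\gamma\delta$. This proves (L) with $f=0$.

If $(1+\gamma)w>d$, that distance is excluded automatically. Otherwise $w=g_mV/d$, and convexity gives $\beta\Psi((1+\gamma)w)\ge1+\gamma\delta$. By (9), Lemma 3(iii) with $A=\{x\}$ proves (U).

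**Case 2: $d\to\infty$.** Now $m\ge d$, so $g_m\sim g$. If $\mu\pm d$ is an endpoint of $M$, then $V\le d$. If it is not, then $H\le d^2/V$ by (4). In either case $V=o(d^2)$, so
$$w\sim gV/d=o(\min\{V,d\}).$$

For (U), take $A=\{Y\ge(1-3\gamma)d\}$. Lemma 1 applies eventually with $h=\gamma d$. By convexity of $K(\cdot,\mu)$, it gives $\pi\ge\frac12e^{-(1-\gamma)H}$. Put
$$t=\frac{1+\gamma}{1-3\gamma}\cdot\frac{gV}d.$$
By (3), on $A$ we have
$$\log\ell_{\mu\pm t}\ge\frac{t((1-3\gamma)d-t)}{V+t}=(1+\gamma-o(1))g.$$
Since $g\ge\delta$, (9) shows that $t$ is excluded.

For (L), apply Lemma 6 with $D=d$ and $\theta=(1-\gamma)g/d\to0$. Then
$$\beta\ell_q\le\beta^\gamma(1+f)\le1-\gamma\delta+f.$$
The moment bounds hold because $\theta D/H=o(\delta)$. By (5), $|q-\mu|\sim(1-\gamma)w$. ∎

**The Gaussian constant.** For $P_\mu=N(\mu,1)$, define $I$ using all half-lines and no extreme tails. With $M=\mathbb R$ and $V(\cdot)\equiv1$, formulas (3)–(5) and Lemmas 1–6 hold for every $\mu$, with the same proofs. Here $d_\pm=\sqrt{2H}$, so Case 2 applies with $g$ in place of $g_m$. Thus, in the problem of Luo and Gao [2],
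$$r\sim\Lambda\sim\log\frac1{1-\delta}\cdot\sqrt{2/H}\qquad\text{whenever }H\to\infty.$$

## 8. Proof of Theorem 3

Constants may now depend on $\delta$, $\alpha$ and the lower bound for $\kappa$.

### Part (a)

If $\Delta(a)+\Delta(b)\le\epsilon$, then $\max\{(1-\epsilon)P_\mu,\beta P_a,\beta P_b\}$ has mass at most $1$. Completing it to a law $R=R_*$ and applying Lemma 4 gives $r\ge\omega$.

Theorem 1 applies eventually. Since $\rho\lesssim\sqrt V+1\lesssim m$, it gives $r\asymp\rho$. It therefore suffices to prove that, for each fixed $\gamma>0$, eventually
$$\Lambda\le\omega+2\gamma\rho.\tag{10}$$

Let $A_q=\{k:\beta P_q(k)>(1-\epsilon)P_\mu(k)\}$. Recall that $\beta\le1-\epsilon$. By (3), $A_q$ is empty or is a tail contained in $B=\{Y>0\}$, where the side is that of $q$. Let $C$ be the constant in (7).

**Claim.** *There is $c>0$ such that the following holds for all large $n$. If $q'=\mu\pm t$ and $q=\mu\pm(t+\gamma\rho)\in M$, where $t>0$ and $t+\gamma\rho\le C\rho$, then*
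$$P_q(A_{q'})\ge(1+c)P_{q'}(A_{q'}).$$

*Proof.* Otherwise, along a subsequence, there are such pairs with $A=A_{q'}$ nonempty and $P_q(A)/P_{q'}(A)\to1$. Since likelihood ratios are monotone,
$$1\le P_q(B)/P_{q'}(B)\le P_q(A)/P_{q'}(A)\to1.\tag{11}$$
Pass to a further subsequence on which the side is fixed and $V$, $m$ and $\rho/(\sqrt V+1)$ converge in $[0,\infty]$.

Suppose first that $\rho\asymp\sqrt V+1$.

* If $V\to\infty$, the central limit theorem gives $P_{\mu\pm z\sqrt V}(B)\to\Phi(z)$ uniformly for bounded $z$, where $\Phi$ is the standard normal distribution function.
* If $V$ is bounded, we may assume that $B$ is a fixed nontrivial tail and that $q,q'$ converge to distinct limits. In the limiting binomial or Poisson family, the probability of $B$ is strictly monotone in the mean.

In both cases $P_q(B)-P_{q'}(B)$ stays bounded away from $0$, contradicting (11).

Now suppose that $\rho=o(\sqrt V+1)$. Since $\rho\ge\epsilon(\sqrt V+1)+\min\{V,\delta\}$, we have $\epsilon\to0$, and $V$ tends to $0$ or to $\infty$.

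* If $V\to0$, then $\rho\to0$ and eventually $\mu\le2\rho$. On the lower side, $B=\{0\}$ and $(1-\epsilon)P_\mu(0)\to1>\beta$, so $A$ is eventually empty. On the upper side, $B=\{X\ge1\}$ and
$$P_q(B)/P_{q'}(B)\sim q/q'\ge1+\gamma/(2+C).$$
Both conclusions are contradictions.
* If $V\to\infty$, then (3) shows that, on $A$,
$$\frac g2\le\log\frac{1-\epsilon}\beta<\log\ell_{q'}\le\frac{C\rho\,Y}{V-C\rho}.$$
So $Y\gtrsim V/\rho\gg\rho$ on $A$. Applying (3) again, on $A$ we have
$$\log\frac{dP_q}{dP_{q'}}\ge\frac{\gamma\rho(Y-C\rho)}{V+C\rho}\gtrsim\gamma.$$
This contradicts (11). ∎

Choose $\xi\in(0,1)$ with $(1+\xi)(1+2\xi)\le(1-\xi)(1+c)$, and let $R=(1-\epsilon)P_\mu+\epsilon Q$. Apply (6) with $u_0=\xi\epsilon$. Since $n\epsilon\to\infty$, with probability $1-o(1)$, uniformly in $Q$,
$$R_n(A)\le(1+\xi)(R(A)+\xi\epsilon)\qquad\text{for all tails }A.$$
Also $\varphi(u)/u\to0$ as $nu\to\infty$. Hence eventually $L(u)\ge(1-\xi)u$ for all $u\ge\xi\epsilon$. On the event above, every $q\in I$ therefore satisfies
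$$\beta P_q(A)\le\frac{1+\xi}{1-\xi}\,(R(A)+\xi\epsilon)\qquad\text{for all tails }A.\tag{12}$$

Assume in addition that the event in (7) holds and that $I$ is nonempty. Put
$$a=\min\{\mu,\ \min I+\gamma\rho\},\qquad b=\max\{\mu,\ \max I-\gamma\rho\}.$$
If $b>\mu$, apply the Claim and (12) with $q'=b$ and $q=\max I$. They give $\beta P_b(A_b)\le(R(A_b)+\xi\epsilon)/(1+2\xi)$. Subtracting $(1-\epsilon)P_\mu(A_b)$ yields
$$\Delta(b)\le\epsilon\,\frac{Q(A_b)+\xi}{1+2\xi}.$$
This also holds if $b=\mu$, because $\Delta(\mu)=0$. The same bound holds for $a$.

The sets $A_a$ and $A_b$ are disjoint, so $\Delta(a)+\Delta(b)\le\epsilon$. Thus
$$|I|\le b-a+2\gamma\rho\le\omega+2\gamma\rho$$
with probability at least $1-\alpha/4-o(1)$. This proves (10).

### Part (b)

Put $\eta=\epsilon+1/n$ and $j=\min\{k,m\}$. We may assume that $j$ is constant. The hypothesis implies $\mu\sim V\to0$. For $\mu<q<1$, the explicit likelihood ratio satisfies
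$$(1-q)(q/\mu)^i\le\ell_q(i)\le(q/\mu)^i.\tag{13}$$
Fix $\gamma\in(0,\delta)$ small enough that $(1-\gamma)\beta^{-1/j}>1$.

For the upper bound, take $q=(1+\gamma)\beta^{-1/j}\mu$ and $A=\{X\ge j\}$. Then $\pi\gtrsim\mu^j\gg\eta$, so $y=(1+o(1))\pi$. By (13), $u\ge(1+\gamma-o(1))\pi$. Since $nu\to\infty$, we have $\varphi(u)=o(u)$. Lemma 3(i) gives $I\subset[0,q]$ with probability at least $1-\alpha/8$. Hence $\Lambda\le q$.

For the lower bound, take
$$a=0,\qquad b=(1-\gamma)\beta^{-1/j}\mu,\qquad f=\ell_b\mathbf 1\{X>j\}.$$
Eventually $\beta\ell_0\le\beta/P_\mu(0)\le1-\gamma$. By (13), $\beta\ell_b\le1-\gamma+f$.

If $j=m$, then $f=0$. Otherwise $j=k$, and (13) together with $P_\mu(i)\le\mu^i/i!$ gives
$$Ef+Ef^2=O(\mu^{k+1})=o(\eta).$$
So eventually $Ef\le\epsilon$ or $Ef^2\le s/25$. Lemma 5 with $\tau=\gamma$ gives $r\ge b$. Now let $\gamma\downarrow0$.

### Part (c)

It suffices to show that every subsequence has a further subsequence along which $\Lambda/r\to1$. If $n\epsilon$ is unbounded, use (a).

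If $n\epsilon$ is bounded, then $H=\log n+O(1)$. There is no critical subsequence, so by a diagonal argument we may assume that $nV\to\infty$ and that each $nV^k$ tends to $0$ or $\infty$.

If all these limits are infinite, then $V\ge e^{-o(H)}$, and Theorem 2 applies. Otherwise there is $k\ge1$ with $nV^k\to\infty$ and $nV^{k+1}\to0$, and (b) applies. ∎
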